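\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Fb}{\overline{F}}
\newcommand{\Hb}{\overline{H}}
\newcommand{\OO}{\mathcal{O}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Barrier Policies in Risk-Sensitive Dividend Problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study an insurer who maximises the expected exponential utility of the total discounted
dividends paid before ruin. In discrete time, B\"auerle and Ja\'skiewicz proved that a time dependent
band-policy is optimal. We determine when the bands reduce to a single barrier. This happens for
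all values of the remaining data if and only if the tail of the losses is log-convex. The gains
need only have a finite mean. We then show that a time dependent barrier is optimal for every L\'evy
process whose downward jumps have a log-convex tail and whose large upward jumps are integrable.
For Brownian motion the barrier is bounded and continuous. Barrier optimality in this model was known
only under an unverified assumption of Grandits, Hubalek, Schachermayer and \v{Z}igo.
As a by-product we confirm a conjecture of Yuen and Yin on the risk neutral problem.
\end{abstract}
\maketitle

\begin{minipage}{12cm}
{\small
\begin{description}
\item[\rm\textsc{Key words}] Dividend payout, Exponential utility, Barrier policy,
Log-convexity, L\'evy process
\item[\rm\textsc{AMS subject classifications}] 90C40, 91G05, 93E20
\end{description}}
\end{minipage}

\section{Introduction}

Ever since the work of de Finetti \cite{dF}, a central question about dividends has been whether it is
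optimal simply to distribute everything above a certain level. For a risk neutral insurer a great deal
is known. In discrete time the optimal policy consists in general of several bands, see
Section 1.2 in \cite{S} or Section 9.2 in \cite{BR}, and \cite{AV} for upwards skip-free walks.
For a spectrally negative L\'evy process one barrier suffices if the L\'evy density is completely
monotone \cite{L} or log-convex \cite{KRS}, and even if only the tail of the L\'evy measure is
log-convex \cite{LR}. These proofs rely on scale functions, hence on the absence of upward jumps.
Yuen and Yin \cite{YY} conjectured that a log-convex density of the downward jumps is sufficient whatever
the upward jumps are. Special classes of upward jumps are treated in \cite{YY,YYS}. Recently
Miao \cite{M} showed for renewal models that, among claim laws with a nondecreasing hazard rate, only the
exponential ones make a barrier optimal for all parameters.

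Gerber and Shiu \cite{GS} proposed to maximise the expected \emph{utility} of the discounted dividends.
Grandits et al.\ \cite{GHSZ} examined this problem for Brownian motion and the exponential utility.
They proved that a time dependent barrier is optimal, provided that a certain integral equation
has a suitable solution. Eisenberg and Kr\"uhner \cite{EK} point out that the existence of an optimal
strategy was thus left open. For bounded dividend rates they observe a barrier numerically and
estimate the loss caused by simple strategies. The discrete time problem was solved by B\"auerle and
Ja\'skiewicz \cite{BJ}, whose main result says that a time dependent band-policy is optimal.
Their theorem does not tell how many bands there are, and their last section voices the expectation
that risk aversion destroys the barrier form. A band structure also appears for the recursive
preferences of \cite{BJ2}, which lead to a different, stationary problem.

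We sharpen the theorem of \cite{BJ} as follows. If the tail of the losses is log-convex, then
the optimal policy has a single barrier at each time, for every discount factor, every degree of risk
aversion and every law of the gains with a finite mean (Theorem \ref{thm:main}). No other law of the
losses has this property (Theorem \ref{thm:converse}). In particular, a barrier is optimal for
de Finetti's walk with steps $\pm1$. The barrier form, unlike the band form with an unknown number
of bands, passes easily to continuous time. We obtain an optimal time dependent barrier for L\'evy
processes with jumps in both directions (Theorem \ref{thm:levy}) and the conjecture of \cite{YY}
(Corollary \ref{cor:neutral2}). In the model of \cite{GHSZ} we prove, with no additional assumption, that
a bounded and continuous barrier is optimal (Theorem \ref{thm:BM}).

The tail condition is that of Loeffen and Renaud \cite{LR}, but the method is different.
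We show by induction that the certainty equivalent is concave in the surplus. Ruin prevents
concavity from propagating by itself, so we couple it with a monotonicity in time. The latter holds because
certain marginal values solve an optimal stopping recursion. The link between singular control
and stopping is classical \cite{KS}, and it was applied to dividends in \cite{DE}.
The passage to continuous time is in the spirit of \cite{KD}, and the study of the free boundary uses
the nondegeneracy argument of Caffarelli \cite{C}.

Section 2 describes the discrete time model, and Section 3 contains the barrier theorem and its converse.
L\'evy processes are the subject of Section 4 and Brownian motion that of Section 5.
Section 6 lists what remains open.

\section{The Model}

We keep the setting of \cite{BJ}. The surplus starts from $x_0=x\in\Z$. As long as $x_n\ge0$,
the insurer pays a dividend $a_n\in\{0,\ldots,x_n\}$ and the surplus moves to
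$$x_{n+1}=x_n-a_n+Z_{n+1}.$$
The incomes $Z_1,Z_2,\ldots$ are independent copies of an integer-valued random variable $Z$, and
$q_k:=\PP(Z=k)$. Payments stop at the ruin time $\tau:=\inf\{n:x_n<0\}$. Let $\Pi$ be the set of
history-dependent policies and let $\beta\in(0,1)$. For $\theta<0$ put
$$J_\pi(x,\theta):=\E_x^\pi\exp\Big\{\theta\sum_{k=0}^{\tau-1}\beta^ka_k\Big\},\qquad
J(x,\theta):=\inf_{\pi\in\Pi}J_\pi(x,\theta).$$
Thus $J(x,\theta)=1$ for $x<0$. An insurer with the utility $U_\gamma(y)=e^{\gamma y}/\gamma$, $\gamma<0$,
minimises $J_\pi(x,\gamma)$, and $\gamma^{-1}\ln J(x,\gamma)$ is her optimal certainty equivalent.
A policy is \emph{optimal} if it attains $J(x,\gamma)$ for every $x$. It is a \emph{barrier-policy} if
$a_n=(x_n-b_n)^+$ for a deterministic sequence $(b_n)$.

As in \cite{BJ}, we always assume
\begin{itemize}
\item[(A1)] $\E Z^+<\infty$;
\item[(A2)] $\PP(Z<0)>0$.
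\end{itemize}
Write $\Fb(i):=\PP(Z<-i)$ for $i\in\N_0$. The condition which decides about the form of the policy is
\begin{itemize}
\item[(A3)] $\Fb(i)^2\le\Fb(i-1)\Fb(i+1)$ for all $i\ge1$.
\end{itemize}

\begin{remark}\label{rem:tail}
Under (A3), either $\Fb(1)=0$, that is $Z\ge-1$, or $\Fb$ is positive and the ratios
$r_i:=\Fb(i+1)/\Fb(i)$ are nondecreasing. Geometric losses, their mixtures and discrete Pareto
losses are examples. The condition involves only the law of $Z$ given $Z<0$.
\end{remark}

\section{The Exponential Utility Function}

For a bounded function $v$ on $\Z$, $x\in\N_0$ and $c\in(0,1)$ we write
$$Qv(x):=\sum_{k\in\Z}q_kv(x+k),\qquad D_cv(x):=cv(x)-v(x+1).$$
We use $D_cv$ also at negative arguments, so that $D_cQv=QD_cv$. For positive $v$, the
inequality $D_cv(x)>0$ means that $v(x+1)/v(x)<c$. Put $G(\cdot,\theta):=QJ(\cdot,\theta)$.

\subsection{Optimality equation and the shape of its solution}

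We take the following facts from Section 3 of \cite{BJ}.

\begin{theorem}[B\"auerle and Ja\'skiewicz]\label{thm:BJ}
For $x\in\N_0$ and $\theta<0$ we have $0<J(x,\theta)\le e^{\theta x}$ and
\begin{equation}\label{eq:OE}
J(x,\theta)=\min_{0\le a\le x}e^{\theta a}G(x-a,\theta\beta).
\end{equation}
Let $f^*(x,\theta)$ be the largest minimiser. Then $\xi(\theta):=\sup\{x\in\N_0:f^*(x,\theta)=0\}$
is bounded on $[\gamma,0)$, and the policy $\pi^*$ given by $a_n=f^*(x_n,\gamma\beta^n)$ is optimal.
\end{theorem}

The first lemma deals with the minimisation in \eqref{eq:OE}.

\begin{lemma}\label{lem:min}
Let $g>0$ on $\N_0$, $\rho(x):=g(x+1)/g(x)$ and $\bar c\in(0,1)$. Suppose that $\min\{\rho,\bar c\}$ is
nondecreasing, and let $b:=\inf\{x:\rho(x)\ge\bar c\}\le\infty$. Then the largest minimiser in
$v(x):=\min_{0\le a\le x}\bar c^{\,a}g(x-a)$ is $(x-b)^+$, and $v(x+1)/v(x)=\min\{\rho(x),\bar c\}$.
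Moreover,
\begin{equation}\label{eq:stop}
D_cv=\max\{D_cg,\,(c-\bar c)v\}\quad\text{on }\N_0\quad\text{for }0<c\le\bar c.
\end{equation}
\end{lemma}

\begin{proof}
The function $y\mapsto\bar c^{\,-y}g(y)$ decreases strictly up to $b$ and is nondecreasing from $b$ on.
This gives the first two claims. For $x<b$ we have $D_cv(x)=D_cg(x)=(c-\rho(x))v(x)\ge(c-\bar c)v(x)$.
For $x\ge b$ we have $D_cv(x)=(c-\bar c)v(x)$, whereas
$D_cg(x)\le(c-\bar c)g(x)\le(c-\bar c)v(x)$, because $g\ge v$.
\end{proof}

The second lemma deals with the expectation. It is the only place where (A3) enters.

\begin{lemma}\label{lem:tail}
Assume {\rm(A3)}. Let $v:\Z\to(0,1]$ be equal to $1$ on the negative integers and log-convex on $\N_0$.
Let $c\in(0,1)$ and $y\in\N_0$. If $D_cv(y)\le0$ and $D_cQv(y+1)>0$, then $D_cQv(y)>0$.
\end{lemma}

\begin{proof}
Put $k:=D_cv$ and $m:=\min\{z\ge0:k(z)\le0\}\le y$. By log-convexity, $k(z)\le0$ for all $z\ge m$.
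Let $\tilde k(z):=k(z)1[z\ge m]\le0$. We have $c\tilde k(z-1)\ge\tilde k(z)$ for all $z\in\Z$. This is clear
for $z\le m$, and for $z>m$ the difference equals
$$c^2v(z-1)-2cv(z)+v(z+1)\ge2c\sqrt{v(z-1)v(z+1)}-2cv(z)\ge0.$$
Consequently,
\begin{equation}\label{eq:neg}
cQ\tilde k(y)\ge Q\tilde k(y+1).
\end{equation}
Next set $f(l):=\Fb(l)-\Fb(l+1)=q_{-l-1}$, $w_0:=1-v(0)$ and $w_i:=k(i-1)$ for $1\le i\le m$.
These weights are nonnegative, and a telescoping sum gives
\begin{equation}\label{eq:mass}
\sum_{i=0}^mw_ic^{-i}=1-c^{-m}v(m)<1.
\end{equation}
Since $k(z)=c-1$ for $z\le-2$ and $k(-1)=c-1+w_0$, we have for $x\ge m$
$$Qk(x)=Q\tilde k(x)+B(x),\qquad B(x):=\sum_{i=0}^mw_if(x-i)-(1-c)\Fb(x).$$
By assumption, $B(y+1)\ge Qk(y+1)>0$. Hence $f(l)>0$ for some $l\ge1$, and $\Fb$ is positive by
Remark \ref{rem:tail}. From $f(l)=(1-r_l)\Fb(l)$ and $r_{l+1}\ge r_l$ we get $f(l+1)\le r_lf(l)$. Thus
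\begin{equation}\label{eq:B}
B(y+1)\le\sum_{i=0}^mw_ir_{y-i}f(y-i)-(1-c)r_y\Fb(y).
\end{equation}
We claim that $B(y+1)\le cB(y)$.

If $r_y\le c$, then \eqref{eq:B} and $r_{y-i}\le r_y$ give $0<B(y+1)\le r_yB(y)$, which implies the claim.

If $r_y>c$, we write \eqref{eq:B} as
$$B(y+1)-cB(y)\le\sum_{i=0}^mw_i(r_{y-i}-c)f(y-i)-(1-c)(r_y-c)\Fb(y).$$
The terms with $r_{y-i}\le c$ are nonpositive. If $r_{y-i}>c$, then $\Fb(y)\ge c^i\,\Fb(y-i)$, so that
$f(y-i)\le(1-c)c^{-i}\Fb(y)$. Also $r_{y-i}-c\le r_y-c$. By \eqref{eq:mass} the sum is therefore at most
$(1-c)(r_y-c)\Fb(y)$, and the claim follows.

Adding the claim to \eqref{eq:neg}, we obtain $cQk(y)\ge Qk(y+1)>0$.
\end{proof}

Lemma \ref{lem:tail} says nothing about points with $D_cv(y)>0$. These are handled by the monotonicity
in time, which is part (b) below. Let $1>c_1\ge c_2\ge\ldots>0$ and $v_0\equiv1$. For $j\ge1$ define
$$g_j:=Qv_{j-1},\qquad v_j(x):=\min_{0\le a\le x}c_j^{\,a}g_j(x-a)\quad(x\ge0),\qquad v_j(x):=1\quad(x<0).$$
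The index $j$ counts the remaining periods.

\begin{lemma}\label{lem:ind}
Assume {\rm(A3)}. For every $j\ge1$:
\begin{itemize}
\item[(a)] $\min\{g_j(x+1)/g_j(x),\,c_j\}$ is nondecreasing in $x\in\N_0$;
\item[(b)] $D_cv_j\ge D_cv_{j-1}$ on $\Z$ for all $0<c\le c_j$.
\end{itemize}
\end{lemma}

\begin{proof}
The recursion is monotone and $(c_j)$ is nonincreasing, so $0<v_j\le v_{j-1}$ for all $j$.
This yields (b) at negative arguments. For $j=1$ we have $g_1\equiv1$ and $v_1(x)=c_1^x$ on $\N_0$. Hence (a)
holds, and $D_cv_1(x)=(c-c_1)c_1^x\ge c-1=D_cv_0(x)$ for $x\ge0$.

Suppose that (a) and (b) hold for $j$. By Lemma \ref{lem:min}, $v_j$ is log-convex on $\N_0$ and satisfies
\eqref{eq:stop} with $g=g_j$ and $\bar c=c_j$. Fix $c\le c_{j+1}$. By (b),
\begin{equation}\label{eq:gmono}
D_cg_{j+1}=QD_cv_j\ge QD_cv_{j-1}=D_cg_j.
\end{equation}
We show that for $y\in\N_0$
\begin{equation}\label{eq:cross}
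D_cg_{j+1}(y+1)>0\quad\Longrightarrow\quad D_cg_{j+1}(y)>0.
\end{equation}
If $D_cv_j(y)\le0$, this is Lemma \ref{lem:tail}. If $D_cv_j(y)>0$, then $D_cg_j(y)>0$ by \eqref{eq:stop},
and \eqref{eq:gmono} applies. As $c\le c_{j+1}$ is arbitrary, \eqref{eq:cross} is assertion (a) for $j+1$.

Now \eqref{eq:stop} is available for $j+1$ as well. We have
$0\le(c_{j+1}-c)v_{j+1}\le(c_j-c)v_j$, and together with \eqref{eq:gmono} this gives on $\N_0$
$$D_cv_{j+1}=\max\{D_cg_{j+1},(c-c_{j+1})v_{j+1}\}\ge\max\{D_cg_j,(c-c_j)v_j\}=D_cv_j.\qedhere$$
\end{proof}

\subsection{Optimal policy and the role of the tail}

We can now prove the main result.

\begin{theorem}\label{thm:main}
Assume {\rm(A3)} and let $\theta<0$.
\begin{itemize}
\item[(a)] We have $f^*(x,\theta)=(x-\xi(\theta))^+$ for all $x\in\N_0$, and
$$\xi(\theta)=\min\{x\in\N_0:G(x+1,\theta\beta)\ge e^\theta G(x,\theta\beta)\}.$$
Hence the barrier-policy with the bounded levels $b_n=\xi(\gamma\beta^n)$ is optimal.
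\item[(b)] The certainty equivalent $\theta^{-1}\ln J(\cdot,\theta)$ is concave on $\N_0$, and for $x\in\N_0$
$$\frac{J(x+1,\theta)}{J(x,\theta)}\le\min\Big\{e^\theta,\ \frac{J(x+1,\theta\beta)}{J(x,\theta\beta)}\Big\}.$$
\end{itemize}
\end{theorem}

\begin{proof}
Let $J_{N,\pi}$ and $J_N$ be defined as $J_\pi$ and $J$, but with only the first $N$ payments counted.
Since $J\le J_N\le J_{N,\pi}$ and $J_{N,\pi}\downarrow J_\pi$ for each $\pi$, we have $J_N\to J$.
Take $c_j=\exp(\theta\beta^{N-j})$ for $1\le j\le N$. Backward induction shows that
$v_N=J_N(\cdot,\theta)$ and $v_{N-1}=J_{N-1}(\cdot,\theta\beta)$. Let $N\to\infty$ in Lemma \ref{lem:ind}(a)
with $j=N$. By dominated convergence, $\min\{G(x+1,\theta\beta)/G(x,\theta\beta),e^\theta\}$ is
nondecreasing in $x$. Lemma \ref{lem:min} and Theorem \ref{thm:BJ} now give (a), the concavity and the
bound $e^\theta$. Lemma \ref{lem:ind}(b) gives $D_cJ(\cdot,\theta)\ge D_cJ(\cdot,\theta\beta)$ for
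$c\le e^\theta$. The choice $c=J(x+1,\theta)/J(x,\theta)$ yields the remaining inequality.
\end{proof}

The next theorem shows that (A3) cannot be weakened.

\begin{theorem}\label{thm:converse}
Let $Y$ be a random variable with values in $\{1,2,\ldots\}$, let $\Hb(i):=\PP(Y>i)$, and fix $\beta\in(0,1)$.
The following statements are equivalent.
\begin{itemize}
\item[(i)] $\Hb(i)^2\le\Hb(i-1)\Hb(i+1)$ for all $i\ge1$.
\item[(ii)] An optimal barrier-policy exists for every $\gamma<0$ and every $Z$ satisfying {\rm(A1)}
and {\rm(A2)} for which $-Z$, given $Z<0$, has the law of $Y$.
\end{itemize}
\end{theorem}

\begin{proof}
Theorem \ref{thm:main} shows that (i) implies (ii). Suppose that (i) fails, and let $m\ge1$ be the first
index at which it does. Then $\Hb(m)>0$, and the ratios $s_i:=\Hb(i+1)/\Hb(i)$ satisfy
$s_0\le\ldots\le s_{m-1}$ and $s_m<s_{m-1}\le1$. Put $\Phi(y):=c^{-y}\Hb(y)$. For $c=s_{m-1}$ we have
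$\Phi(0)\ge\ldots\ge\Phi(m-1)=\Phi(m)>\Phi(m+1)$. Hence, for some slightly smaller $c\in(0,1)$,
\begin{equation}\label{eq:Phi}
\Phi(m-1)<\Phi(m)\qquad\text{and}\qquad\Phi(m+1)<\min_{0\le y\le m}\Phi(y).
\end{equation}
Let $\gamma:=\ln c$. Given $\varepsilon\in(0,1)$, choose $K\in\N$ with $e^{\gamma\beta^2K}\le\varepsilon^2$.
Let $Z=K$ with probability $1-\varepsilon$ and $Z=-Y$ with probability $\varepsilon$. For $y\ge0$,
Theorem \ref{thm:BJ} gives $J(y+K,\gamma\beta)\le\varepsilon^2$ and
$J(y,\gamma\beta)\le J(0,\gamma\beta)\le\varepsilon+J(K,\gamma\beta^2)\le2\varepsilon$. Therefore
$$0\le\varepsilon^{-1}G(y,\gamma\beta)-\Hb(y)\le3\varepsilon,$$
and for small $\varepsilon$ the inequalities \eqref{eq:Phi} hold with $c^{-y}G(y,\gamma\beta)$ in place of
$\Phi(y)$. So, for $\theta=\gamma$, the action $a=0$ is the only minimiser in \eqref{eq:OE} at $x=m+1$,
and it is not a minimiser at $x=m$. A policy with first action $a$ satisfies
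$J_\pi(x,\gamma)\ge e^{\gamma a}G(x-a,\gamma\beta)$. An optimal policy must thus pay at $m$ and must not pay at
$m+1$, which no barrier-policy does.
\end{proof}

\begin{corollary}\label{cor:neutral1}
Under {\rm(A3)} a constant barrier maximises the expected discounted dividends.
\end{corollary}

\begin{proof}
Let $W$ be the risk neutral value function, with $W(x)=0$ for $x<0$. It is finite and satisfies
$W(x)=\max_{0\le a\le x}[a+\beta QW(x-a)]$, and every maximiser defines an optimal stationary policy
\cite[Section 9.2]{BR}. For each policy the certainty equivalent increases to the expectation as
$\theta\uparrow0$. Hence $\theta^{-1}\ln J(\cdot,\theta)\uparrow W$. By Theorem \ref{thm:main} and the boundedness of $\xi$, the increments
$W(x+1)-W(x)$ are nonincreasing on $\N_0$ and eventually equal to $1$. Let $b$ be the first point where the
increment is $1$. For $1\le x\le b$ we have $W(x)>W(x-1)+1$, so $a=0$ is the maximiser. For $x>b$ we have
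$W(x)=x-b+\beta QW(b)$. Thus $(x-b)^+$ is a maximiser.
\end{proof}

\section{The L\'evy Risk Model}

Let $L$ be a L\'evy process with respect to a filtration which satisfies the usual conditions. Let $L_0=0$ and
$\E e^{i\omega L_1}=e^{\Psi(\omega)}$, where
$$\Psi(\omega)=i\mu\omega-\tfrac12\sigma^2\omega^2+\int\big(e^{i\omega z}-1-i\omega z1[|z|\le1]\big)\nu(dz).$$
In this section we assume
\begin{itemize}
\item[(L1)] $\int_{(1,\infty)}z\,\nu(dz)<\infty$;
\item[(L2)] $\bar\nu(z):=\nu((-\infty,-z])$ either vanishes on $(0,\infty)$, or is positive and log-convex there.
\end{itemize}
A \emph{strategy} is an adapted, right-continuous, nondecreasing process $C$ with $C_{0-}=0$.
For an initial surplus $x\ge0$ put $X_t:=x+L_t-C_t$ and $\tau:=\inf\{t\ge0:X_t<0\}$. We require that
$X_t\ge0$ whenever $C$ jumps at $t\le\tau$, so that a lump sum never exceeds the surplus. Given $\delta>0$,
the insurer maximises $\E U_\gamma(R(C))$, where
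$$R(C):=\int_{[0,\tau]}e^{-\delta t}\,dC_t.$$
For a lower semicontinuous function $b:[0,\infty)\to[0,\infty]$, the \emph{barrier strategy} is
$$C^b_t:=\sup_{0\le s\le t}\,(x+L_s-b(s))^+.$$
It is right-continuous by the semicontinuity of $b$. At each of its jumps $X_t=b(t)\ge0$, so it is a strategy.
We write $\alpha_t:=-\gamma e^{-\delta t}>0$.

\subsection{Approximation by random walks}

Let $h=1/n$, and let $[z]$ denote $z$ rounded towards zero to the lattice $h\Z$. Let $\nu_n$ be the image under
this rounding of the restriction of $\nu$ to $\{|z|\ge h\}$. Put
$\mu_n:=\mu-\int_{h\le|z|\le1}[z]\,\nu(dz)$. We obtain a finite measure $\lambda_n$ by adding to $\nu_n$ the masses
$$\frac{\sigma^2+h}{2h^2}+\frac{\mu_n^+}{h}\quad\text{at }h\qquad\text{and}\qquad
\frac{\sigma^2+h}{2h^2}+\frac{\mu_n^-}{h}\quad\text{at }-h.$$
Choose a negative power of two $\Delta=\Delta_n\le2^{-n}$ with $\Delta\lambda_n(\R)\le1$. The \emph{$n$th model} is the model of Section 2
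with discount factor $\beta_n=e^{-\delta\Delta}$, risk coefficient $\gamma h$ and $q_k=\Delta\lambda_n(\{kh\})$ for
$k\ne0$, the remaining mass being put at $0$. Define
$$S^n_t:=h\big(Z_1+\ldots+Z_{\lfloor t/\Delta\rfloor}\big),\qquad
\Lambda_n:=\int_0^\infty\delta e^{-\delta t}\sup_{s\le t}S^n_s\,dt.$$
Measure money in the $n$th model in the scale of $S^n$, so that one lattice unit is worth $h$. Starting from $x$, no policy pays more than
$x+\sup_{s\le t}S^n_s$ up to time $t$. Hence its discounted dividends are at most $x+\Lambda_n$.

\begin{lemma}\label{lem:walk}
The $n$th model satisfies {\rm(A1)--(A3)}, and $S^n\to L$ in law in the Skorokhod space.
There is a constant $M$ with $\E\sup_{s\le t}S^n_s\le M(1+t)$ for all $n$ and $t$, and $(\Lambda_n)$ is uniformly integrable.
\end{lemma}

\begin{proof}
Conditions (A1) and (A2) are clear. We have $\Fb(i)=\Delta\bar\nu((i+1)h)$ for $i\ge1$ and
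$\Fb(0)\ge\Delta\bar\nu(h)$, so (L2) gives (A3). Since $h|z|\le z^2$ for $|z|\ge h$, dominated convergence shows
that $h\mu_n\to0$. Therefore $\Psi_n(\omega):=\int(e^{i\omega z}-1)\lambda_n(dz)$, which equals
$$i\mu\omega+(\sigma^2+h)\frac{\cos\omega h-1}{h^2}
+\int_{|z|\ge h}\big(e^{i\omega[z]}-1-i\omega[z]1[|z|\le1]\big)\nu(dz)+O(h|\mu_n|),$$
tends to $\Psi(\omega)$. Hence $\E e^{i\omega S^n_1}=(1+\Delta\Psi_n(\omega))^{1/\Delta}\to e^{\Psi(\omega)}$.
For random walks, convergence in law at time $1$ implies convergence in law of the processes. This is Skorokhod's
theorem, see \cite[Chapter 16]{K}.

For fixed $N\ge1$, the integrals of $z$ and $z^2$ over $[-1,N]$ with respect to $\lambda_n$ are bounded in $n$.
By Doob's inequality, the maximum up to time $t$ of the walk formed by the steps in $[-1,N]$ has
$L^2$-norm at most $M_N(1+t)$, with $M_N$ independent of $n$. The steps larger than $N$ add at most $t\int_{(N,\infty)}z\,\nu(dz)$ in the mean,
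and the steps below $-1$ only lower the walk. By (L1), the last two claims follow.
\end{proof}

By the representation theorem we may assume, when computing expectations, that $S^n\to L$ almost surely.
Then, if $s_n\to s$, every limit point of $S^n_{s_n}$ is $L_s$ or $L_{s-}$, where $L_{0-}:=0$.

Let $J^n$ and $\xi^n$ belong to the $n$th model. With $\theta^n_t:=\gamma h\beta_n^{\lfloor t/\Delta\rfloor}$, put
$$V^n(x,t):=J^n(\lfloor x/h\rfloor,\theta^n_t),\qquad b^n(t):=h\,\xi^n(\theta^n_t).$$
By Theorem \ref{thm:main}, $J^n$ is convex and decreasing in its first argument. As it takes values in $(0,1]$,
$$|V^n(x,t)-V^n(x',t)|\le(|x-x'|+h)/\varepsilon\qquad\text{for }x,x'\ge\varepsilon.$$
Since $0\le e^{-\beta s}-e^{-s}\le\ln(1/\beta)$ for $s\ge0$, we also have
$|V^n(x,t)-V^n(x,t')|\le\delta(|t-t'|+\Delta)$. Hence, along a subsequence, $V^n$ converges locally uniformly on
$(0,\infty)\times[0,\infty)$ to a continuous function $V$. We set $V(0,t):=V(0+,t)$.

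By the compactness theorem for $\Gamma$-convergence \cite[Theorem 8.5]{DM}, there are a further subsequence and a
lower semicontinuous $b:[0,\infty)\to[0,\infty]$ such that
\begin{itemize}
\item[(E1)] $\liminf b^n(t_n)\ge b(t)$ whenever $t_n\to t$;
\item[(E2)] for every $t$ there is a sequence $t_n\to t$ with $b^n(t_n)\to b(t)$.
\end{itemize}
From now on $n$ runs through this subsequence. Let $M_0:=\sup_n\E\Lambda_n$.

\begin{lemma}\label{lem:V}
The function $V(\cdot,t)$ is log-convex. For $0\le a<y$ and $t\ge0$,
\begin{equation}\label{eq:pay}
e^{-\alpha_t(y+M_0)}\le V(y,t)\le e^{-\alpha_ty},\qquad V(y,t)\le e^{-\alpha_ta}V(y-a,t).
\end{equation}
If $s$ and $t$ are dyadic and $A:=\{\inf_{r\le s}(y+L_r)>0\}$, then
\begin{equation}\label{eq:wait}
V(y,t)\le\E\big[V(y+L_s,t+s)1_A+1_{A^c}\big].
\end{equation}
\end{lemma}

\begin{proof}
The lower bound follows from Jensen's inequality in the $n$th model. Log-convexity and the other two
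inequalities in \eqref{eq:pay} are limits of Theorems \ref{thm:BJ} and \ref{thm:main}(b).
For large $n$, both $s$ and $t$ are multiples of $\Delta$. Iterating \eqref{eq:OE} with $a=0$ gives
\eqref{eq:wait} for $V^n$ and $S^n$, with $A$ replaced by the event of no ruin up to time $s$.
Almost surely $L$ is continuous at $s$. So the integrand converges to $V(y+L_s,t+s)$ on $A$, and it is at
most $1$ on $A^c$. Fatou's lemma completes the proof.
\end{proof}

\subsection{Optimal strategy}

We first show that no strategy does better than $V$.

\begin{lemma}\label{lem:lower}
For every $x\ge0$, $\varepsilon>0$ and every strategy $C$ we have $V(x+\varepsilon,0)\le\E e^{\gamma R(C)}$.
\end{lemma}

\begin{proof}
We may assume that $C$ is constant after $\tau$. Put $\tilde X:=X+\varepsilon$ and
$\tilde\tau:=\inf\{t:\tilde X_t\le\varepsilon/2\}$. Then $\tilde\tau\ge\tau$ and $\tilde\tau>0$. If $C$ jumps at $\tau$,
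then $X_\tau\ge0$ and so $\tilde\tau>\tau$. Hence $R(C)=\int_{[0,\tilde\tau)}e^{-\delta t}dC_t$.

Let $s=2^{-l}$, $t_k=ks$ and $C_{t_{-1}}:=0$. Define
\begin{align*}
R_k&:=\sum_{j=0}^ke^{-\delta t_j}(C_{t_j}-C_{t_{j-1}})1[t_j<\tilde\tau],\\
N_k&:=e^{\gamma R_k}\big(V(\tilde X_{t_k},t_k)1[t_k<\tilde\tau]+1[t_k\ge\tilde\tau]\big).
\end{align*}
On $\{t_k<\tilde\tau\}$ let $y:=\tilde X_{t_k}$, $L'_r:=L_{t_k+r}-L_{t_k}$ and $A:=\{\inf_{r\le s}(y+L'_r)>0\}$. Then
$$N_{k+1}\ge e^{\gamma R_k}\big(V(y+L'_s,t_{k+1})1_A+1_{A^c}\big).$$
Indeed, if $t_{k+1}<\tilde\tau$, then $A$ occurs and we apply \eqref{eq:pay} with $a=C_{t_{k+1}}-C_{t_k}$.
Otherwise $N_{k+1}=e^{\gamma R_k}$ and we use $V\le1$. By \eqref{eq:wait}, $(N_k)$ is a submartingale.
Using \eqref{eq:pay} once more, we get $V(x+\varepsilon,0)\le\E N_0\le\E N_k\le\E e^{\gamma R_k}$.
If first $k\to\infty$ and then $l\to\infty$, then $R_k$ increases to $R(C)$.
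\end{proof}

The next lemma uses only (E1), (E2) and Lemma \ref{lem:walk}, and not the optimality of $b^n$.

\begin{lemma}\label{lem:upper}
Let $x_n\in h\N_0$ tend to $x$. Let $R^n$ be the discounted dividends paid in the $n$th model from $x_n$ under
the barrier $b^n$. If $U=U_\gamma$ or $U(y)=y$, then $\limsup\E U(R^n)\le\E U(R(C^b))$.
\end{lemma}

\begin{proof}
Write $C:=C^b$, $C^n_t:=\sup_{s\le t}(x_n+S^n_s-b^n(s))^+$ and $\tau_n:=\inf\{t:x_n+S^n_t-C^n_t<0\}$. Then
$R^n=\int_{[0,\tau_n]}e^{-\delta t}dC^n_t$.

Call $t>0$ exceptional if $b(t)$ is smaller than the lower limit of $b$ at $t$ from the left or from the right.
Such a $t$ is isolated from one side in $\{b\le r\}$ for some rational $r$. So there are only countably many exceptional
times, and almost surely $L$ jumps at none of them. Fix such a path, with $S^n\to L$. We claim that
\begin{equation}\label{eq:Cconv}
C_{t-}\le\liminf C^n_t\le\limsup C^n_t\le C_t\qquad\text{for all }t>0.
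\end{equation}
By (E1) and compactness, $\limsup C^n_t\le\sup_{s\le t}(x+\max\{L_s,L_{s-}\}-b(s))^+$. If $L$ jumps at $s$, there are
$r_j\uparrow s$ with $b(r_j)\to b(s)$, whence $x+L_{s-}-b(s)\le C_s$. This proves the last inequality.
By (E2), $\liminf C^n_t\ge x+\min\{L_r,L_{r-}\}-b(r)$ for all $r<t$. If $L$ jumps at $s<t$, we let $r\downarrow s$
in such a way that $b(r)\to b(s)$. Thus $\liminf C^n_t\ge x+L_s-b(s)$ for all $s<t$, and \eqref{eq:Cconv} follows.

If $\tau<\infty$, then by right-continuity there are times $t>\tau$, arbitrarily close to $\tau$, at which $L$ and
$C$ are continuous and $X_t<0$. For such $t$ we have $\tau_n\le t$ for large $n$. Hence $\limsup\tau_n\le\tau$.
By \eqref{eq:Cconv}, $\int_{[0,t]}e^{-\delta s}dC^n_s\to\int_{[0,t]}e^{-\delta s}dC_s$ at every continuity point $t>0$
of $C$. Therefore, for each $T$,
$$\limsup R^{n,T}\le R(C),\qquad\text{where }R^{n,T}:=\int_{[0,\tau_n\wedge T]}e^{-\delta t}dC^n_t.$$
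The variables $R^{n,T}\le x_n+\Lambda_n$ are uniformly integrable, so
$\limsup\E U(R^{n,T})\le\E U(R(C))$ by Fatou's lemma. Finally, $U$ is $1$-Lipschitz on $[0,\infty)$, and
$$\E(R^n-R^{n,T})\le\int_T^\infty\delta e^{-\delta t}\big(x_n+M(1+t)\big)dt$$
tends to $0$ as $T\to\infty$, uniformly in $n$.
\end{proof}

\begin{theorem}\label{thm:levy}
Assume {\rm(L1)} and {\rm(L2)}. For all $\gamma<0$ and $\delta>0$ there is a deterministic lower semicontinuous
function $b:[0,\infty)\to[0,\infty]$ such that, for every $x\ge0$,
$$\sup_C\E U_\gamma(R(C))=\E U_\gamma(R(C^b))=V(x,0)/\gamma.$$
The optimal certainty equivalent is concave in $x$.
\end{theorem}

\begin{proof}
By a diagonal argument, choose $x_n\in h\N_0$ with $x_n\to x$ and $V^n(x_n,0)\to V(x+,0)=V(x,0)$.
Theorem \ref{thm:main} gives $V^n(x_n,0)=\E e^{\gamma R^n}$. Hence $\E e^{\gamma R(C^b)}\le V(x,0)$ by
Lemma \ref{lem:upper}. Letting $\varepsilon\downarrow0$ in Lemma \ref{lem:lower}, we get $V(x,0)\le\E e^{\gamma R(C)}$ for every
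$C$. Concavity is contained in Lemma \ref{lem:V}.
\end{proof}

A log-convex density has a log-convex tail. The next result therefore confirms the conjecture in the final remark of
\cite{YY}, under the condition (L1) which makes the value finite. It extends the barrier theorem of
\cite{LR}, in the case without a penalty at ruin, to processes with upward jumps.

\begin{corollary}\label{cor:neutral2}
Under {\rm(L1)} and {\rm(L2)} there is a constant $b\in[0,\infty)$ such that $C^b$ maximises $\E R(C)$ for every $x\ge0$.
\end{corollary}

\begin{proof}
Let $W^n(x)$ be the risk neutral value of the $n$th model started from $h\lfloor x/h\rfloor$. By
Corollary \ref{cor:neutral1} it is attained by a constant barrier $\bar b^n$. The functions $W^n$ are nondecreasing
and $x-h\le W^n(x)\le x+M_0$. Along a subsequence, $W^n\to W$ pointwise and $\bar b^n\to b\in[0,\infty]$.
Given $\gamma<0$, construct $V$ along a further subsequence. Jensen's inequality gives
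$V^n(\cdot,0)\ge e^{\gamma W^n}$, so Lemma \ref{lem:lower} yields $\gamma^{-1}\ln\E e^{\gamma R(C)}\le W(x+\varepsilon)$ for
every $C$. Letting $\gamma\uparrow0$ and $\varepsilon\downarrow0$, we get $\E R(C)\le W(x+)$.
Now choose $x_n\to x$ with $W^n(x_n)\to W(x+)$. The constants $\bar b^n$ and $b$ satisfy (E1) and (E2), so
Lemma \ref{lem:upper} gives $W(x+)\le\E R(C^b)$. Since $W(x+)\ge x$, the barrier $b$ is finite.
\end{proof}

\section{The Brownian Risk Model}

Now let $\nu=0$ and $\sigma>0$, which is the model of \cite{GHSZ}. Let $V$ and $b$ be as in
Theorem \ref{thm:levy}. The set $\OO:=\{(x,t):t>0,\ 0<x<b(t)\}$ is open.

\begin{lemma}\label{lem:reg}
The function $p:=-V_x/V$ exists and is continuous on $(0,\infty)\times[0,\infty)$. It is nonincreasing in each variable, and
\begin{equation}\label{eq:p}
\alpha_t\le p(x,t)\le\alpha_t(1+M_0/x),\qquad p(x,t)=\alpha_t\ \text{ if }x\ge b(t).
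\end{equation}
In $\OO$ the function $V$ is smooth and
\begin{equation}\label{eq:heat}
V_t+\mu V_x+\tfrac12\sigma^2V_{xx}=0.
\end{equation}
\end{lemma}

\begin{proof}
In the $n$th model $Z\in\{-1,0,1\}$. Let $\theta=\theta^n_t$, $v=J^n(\cdot,\theta)$ and $d(i)=v(i)-v(i+1)$.
For $1\le i\le\xi^n(\theta)$ we have $v(i)=QJ^n(\cdot,\theta\beta_n)(i)\ge Qv(i)$, that is,
$q_1d(i)\ge q_{-1}d(i-1)$. For $i>\xi^n(\theta)$ we have $d(i)=e^\theta d(i-1)$. In both cases
$d(i)\ge(1-Kh)d(i-1)$, where $K:=\max\{2\mu^+/\sigma^2,|\gamma|\}$. In the limit,
$$V(y',t)-V(y'+a,t)\ge e^{-K(y'-y)}\big(V(y,t)-V(y+a,t)\big)\qquad(0<y<y',\ a>0).$$
So the convex function $V(\cdot,t)$ has no kinks. As $V$ is jointly continuous and convex in $x$, the derivative $V_x$ is jointly
continuous too.

The monotonicity of $p$ and the bound $p\ge\alpha_t$ are limits of Theorem \ref{thm:main}(b). By concavity and \eqref{eq:pay},
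$xp(x,t)\le-\ln V(x,t)\le\alpha_t(x+M_0)$. For $x'>x>b(t)$, property (E2) and Theorem \ref{thm:main}(a) give
$V(x',t)=e^{-\alpha_t(x'-x)}V(x,t)$. This proves \eqref{eq:p}.

By (E1), on any compact subset of $\OO$ we have $x<b^n(t)$ for large $n$, and then
$V^n(x,t)=\E V^n(x+hZ,t+\Delta)$. Multiply by a smooth test function, integrate, move the shifts onto the test
function and divide by $\Delta$. In the limit we obtain \eqref{eq:heat} in the sense of distributions.
The heat operator is hypoelliptic, so $V$ is smooth in $\OO$.
\end{proof}

Put $u:=p-\alpha_t\ge0$. Differentiating the equation for $\ln V$ which follows from \eqref{eq:heat}, we get
\begin{equation}\label{eq:u}
\mathcal Lu:=u_t+\tfrac12\sigma^2u_{xx}+(\mu-\sigma^2p)u_x=\delta\alpha_t\qquad\text{in }\OO.
\end{equation}
The following lemma adapts the nondegeneracy argument of \cite{C}.

\begin{lemma}\label{lem:nondeg}
For each $r\in(0,1]$ there is $\eta(r)>0$ with the following property. If $0<t_1<t_2\le t_1+1$ and
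$2r\le x_1<b(t_1)$, then there is a point $(x,t)\in\OO$ in the rectangle $[x_1-r,x_1+r]\times[t_1,t_2]$ such that
$|x-x_1|=r$ or $t=t_2$, and
$$u(x,t)\ge\eta(r)\,\alpha_{t_1}\big((x-x_1)^2+t-t_1\big).$$
\end{lemma}

\begin{proof}
By \eqref{eq:p}, on the rectangle $|\mu-\sigma^2p|\le K_r:=|\mu|+\sigma^2|\gamma|(1+M_0/r)$. Choose $\eta=\eta(r)>0$ with
$\eta(1+\sigma^2+2K_r)<\delta e^{-\delta}$, and let
$\zeta:=u-\eta\alpha_{t_1}((x-x_1)^2+t-t_1)$. By \eqref{eq:u}, $\mathcal L\zeta>0$ at the points of the rectangle which lie in $\OO$.
At the other points $u=0$ and $\zeta<0$. Since $\zeta(x_1,t_1)\ge0$, the maximum of $\zeta$ over the rectangle is nonnegative
and is attained in $\OO$. At a maximum point with $|x-x_1|<r$ and $t<t_2$ we would have $\zeta_t\le0$, $\zeta_x=0$ and
$\zeta_{xx}\le0$, contrary to $\mathcal L\zeta>0$.
\end{proof}

\begin{theorem}\label{thm:BM}
In the Brownian model, for all $\mu\in\R$, $\sigma>0$, $\delta>0$ and $\gamma<0$, the optimal barrier $b$ of
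Theorem \ref{thm:levy} is bounded and continuous, and
$$b(t)=\inf\{x>0:V_x(x,t)=\gamma e^{-\delta t}V(x,t)\}.$$
\end{theorem}

\begin{proof}
Let $t_1>0$ and $2\le x_1<b(t_1)$. Lemma \ref{lem:nondeg} with $r=1$ and $t_2=t_1+1$, combined with \eqref{eq:p}, gives
$\eta(1)\le M_0/(x_1-1)$. So $b$ is bounded on $(0,\infty)$, and by lower semicontinuity on $[0,\infty)$.

Next we show that
\begin{equation}\label{eq:oneside}
\limsup_{j\to\infty}\big(b(t_j)-b(t_j')\big)\le0\qquad\text{if }0<t_j<t_j'\text{ and }t_j,t_j'\to t_0.
\end{equation}
Otherwise $b(t_j)>b(t'_j)+2r$ for some $r\in(0,1]$ and infinitely many $j$. Apply Lemma \ref{lem:nondeg} on $[t_j,t_j']$ with
$x_1=b(t_j')+2r$. The side $t=t_j'$ of the rectangle does not meet $\OO$. So we find a point with $|x-x_1|=r$ and
$u(x,t)\ge\eta(r)\alpha_{t_j}r^2$, whereas $u(x,t_j')=0$. For large $j$ this contradicts the uniform continuity of $u$ on compact sets.
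From \eqref{eq:oneside} and lower semicontinuity it follows that $b$ is left-continuous and that the right limit
$b(t_0+)\ge b(t_0)$ exists at every $t_0\ge0$.

Let $\underline b(t_0):=\inf\{x>0:p(x,t_0)=\alpha_{t_0}\}$. By \eqref{eq:p}, $\underline b(t_0)\le b(t_0)$. It remains to show
that $b(t_0+)\le\underline b(t_0)$. Suppose that $\underline b(t_0)<x_1<x_2<b(t_0+)$, and consider
$$k:=-V_x-\alpha_{t_0}V=(p-\alpha_{t_0})V\qquad\text{on }[x_1,\infty)\times[t_0,\infty).$$
This function is bounded and continuous, and it solves \eqref{eq:heat} in $\OO$. By Lemma \ref{lem:reg}, we have
$k\le0$ and $k(x_2,t_0)=0$, and $k(x,t)<0$ if $t>t_0$ and $x\ge b(t)$. Let
$$\varrho:=\inf\{s>0:x_2+L_s\le x_1\text{ or }x_2+L_s\ge b(t_0+s)\}\wedge1.$$
Then $\varrho>0$, because $x_2<b(t_0+)$. It\^o's formula between the times $s\wedge\varrho$ and $\varrho$, followed by $s\downarrow0$, gives
$$\E\,k(x_2+L_\varrho,t_0+\varrho)=k(x_2,t_0)=0.$$
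But with positive probability $x_2+L$ exceeds $\sup b$ before time $1$ without having reached $x_1$. On this event
$x_2+L_\varrho\ge b(t_0+\varrho)$, and the integrand is negative. This is a contradiction.
\end{proof}

\section{Concluding remarks}

Risk aversion makes the optimal dividend level depend on time, but it does not create additional bands as long as the
tail of the losses is log-convex. In discrete time this condition is exact in the sense of
Theorem \ref{thm:converse}. Lemma \ref{lem:ind} requires only that the discount weights do not increase. So the barrier form also holds
over a finite horizon with any positive nonincreasing weights.

Several questions remain. In the Brownian model we have proved the optimality of a barrier without using the
integral equation of \cite{GHSZ}. We have not shown that the barrier is differentiable, and we make no claim about
the solutions of that equation. In the presence of jumps, Theorem \ref{thm:levy} gives only a lower semicontinuous barrier, which is
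allowed to take the value $+\infty$, and we have no converse in continuous time. The problem with bounded dividend rates
from \cite{EK} is not treated here. Finally, for the power utility, which is the second case studied in \cite{BJ}, the
dividends already paid do not factor out of the value function. Our induction does not cover this case, and we do not
know whether (A3) leads to a barrier there.

\end{document}
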